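\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\begin{document}
\title{Intersections of longest cycles in highly connected graphs:\\ Smith's conjecture up to a logarithmic additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith conjectured that any two longest cycles in a $k$-connected graph have at least $k$ common vertices. Ma and Zhao obtained the lower bound $\Omega(k^{2/3})$, and the strongest bound so far is $k/600$, due to Ma, Ning and Zhao.

We prove two results toward this conjecture. First, any two longest cycles in a $k$-connected graph on $n$ vertices share at least $k-O(\ln n)$ vertices. More precisely, the error is $O(\ln(c/k))$, where $c$ is the length of the cycles. Thus the conjecture holds asymptotically unless $c$ is exponential in $k$. Second, with no restriction on $c$, the two cycles share at least $(1/2-o(1))k$ vertices. The proofs combine a decomposition of each cycle into bounded clusters with a version of P\'osa rotation in which discarding a vertex has a cost.
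\end{abstract}

\section{Introduction}
How much two longest cycles must overlap is one of the basic questions about cycles in graphs. It underlies Babai's bound~\cite{Babai} on long cycles in vertex-transitive graphs, and for highly connected graphs its answer is predicted by a conjecture of Smith. This paper concerns the latter problem. We write $c(G)$ for the length of a longest cycle of $G$.

\subsection{Background}
The following conjecture was recorded by Gr\"otschel~\cite{Gro} in 1984.

\begin{conjecture}[Smith]\label{conj}
If $G$ is $k$-connected and $k\ge2$, then any two longest cycles of $G$ have at least $k$ vertices in common.
\end{conjecture}

\noindent The graph $K_{k,2k}$ shows that $k$ cannot be increased. The conjecture is known for $k\le 8$~\cite{Gro,ST}. For graphs on $n$ vertices it is also known when $k$ exceeds roughly $n/9$, by work of Guti\'errez~\cite{Gut} extending~\cite{GV}. In general, the bound $\sqrt k-1$ of Burr and Zamfirescu was raised to $\Omega(k^{3/5})$ by Chen, Faudree and Gould~\cite{CFG}, and to $\Omega(k^{5/8})$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}. Ma and Zhao~\cite{MZ} showed that two longest cycles with $m$ common vertices can be separated by $O(m^{3/2})$ vertices, which gives $\Omega(k^{2/3})$. D.~Chen~\cite{Chen} improved this to $\Omega(k^{8/11})$. The first linear bound was found very recently.

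\begin{thm}[Ma, Ning and Zhao~\cite{MNZ}]\label{thm:MNZ}
For $k\geq2$, two longest cycles of a $k$-connected graph always have at least $k/600$ common vertices.
\end{thm}

\subsection{Main results}
Our first result proves Conjecture~\ref{conj} up to an additive error.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge 2$, any two longest cycles in a $k$-connected graph $G$ share at least
\[
k-C\ln\frac{c(G)}{k}
\]
vertices.
\end{thm}

\noindent For graphs on $n$ vertices the bound is at least $k-C\ln n$. It is $k-O(1)$ when $c(G)=O(k)$, and it has the optimal form $(1-o(1))k$ whenever $c(G)\le e^{o(k)}$. Our second result also covers graphs with exponentially long cycles. It improves Theorem~\ref{thm:MNZ} for all large $k$.

\begin{thm}\label{thm:half}
For every $\varepsilon>0$ and all sufficiently large $k$, any two longest cycles in a $k$-connected graph share at least $(1/2-\varepsilon)k$ vertices.
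\end{thm}

Hippchen~\cite{Hip} conjectured the analogue of Conjecture~\ref{conj} for longest paths. Adding a vertex adjacent to all others raises the connectivity by one and turns longest paths into longest cycles (see~\cite{GV}). We therefore obtain the following.

\begin{cor}
Any two longest paths in a $k$-connected graph on $n$ vertices share at least $k-O(\ln n)$ vertices, and at least $(1/2-o(1))k$ vertices as $k\to\infty$.
\end{cor}

The proof of Theorem~\ref{thm:main} runs as follows. Let $X,Y$ be longest cycles with fewer than $k$ common vertices. Almost all of each cycle lies in \emph{clusters}, which contain few pieces of that cycle and have boundedly many neighbors off the other cycle. One cluster of $Y$ provides long paths between many pairs of vertices of $X$. Inserting such a path into $X$ creates two loose ends, as in the argument of Chv\'atal and Erd\H{o}s~\cite{CE}. We move these ends by P\'osa rotations~\cite{Posa}, at a small cost, until they can be joined through another part of $Y$. The main external tool is a local form of the Bondy--Locke theorem~\cite{BL} from~\cite{MNZ}. The idea of playing long cycles in $G-X$ against the maximality of $X$ is also central to~\cite{MNZ}.

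Section~2 collects the preliminaries and constructs the clusters. Theorems~\ref{thm:main} and~\ref{thm:half} are proved in Sections~3 and~4, and Section~5 discusses what remains open.

\section{Preliminaries}
\subsection{Notations}
The length $|P|$ of a path or cycle is its number of edges. \emph{Disjoint} means vertex-disjoint. For $A\subseteq V(H)$, we write $N_H(A)$ for the set of vertices outside $A$ with a neighbor in $A$. A \emph{fan} from a vertex $v$ to a set $T\not\ni v$ is a family of paths from $v$ that pairwise meet only in $v$, each meeting $T$ exactly in its last vertex. In a $k$-connected graph there is such a fan with $k$ paths whenever $|T|\ge k$.

Until the end of Section~4, $G$ is a $k$-connected graph with $k\ge2$, and $X,Y$ are longest cycles of $G$. We put
\[
M=V(X)\cap V(Y),\qquad m=|M|,\qquad L=c(G),\qquad \mu=L/k,
\]
and we assume $m<k$, since otherwise there is nothing to prove. Then $G$ is not Hamiltonian, so $\mu\ge2$ by Dirac's theorem~\cite{Dirac}. Also $m\ge1$, as $G$ is $2$-connected. All statements in this section remain true with $X$ and $Y$ interchanged.

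The components of $X-M$ and $Y-M$ are \emph{segments}; each cycle has at most $m$ of them. A \emph{chord} is a path from $X-M$ to $Y-M$ with no inner vertex on $X\cup Y$. An \emph{$X$-path} is a path of length at least two that meets $X$ exactly in its two ends. By maximality, an $X$-path is no longer than either arc of $X$ between its ends.

\subsection{Paths and cycles outside a longest cycle}
We use the following result.

\begin{thm}[{\cite[Theorem~4.2]{MNZ}}]\label{thm:BL}
Suppose that vertices $a,b$ of a multigraph are joined by three internally disjoint paths. Then for every path $P$ from $a$ to $b$, some cycle through $a$ and $b$ contains at least $|P|/6$ edges of $P$.
\end{thm}

When some vertices of a graph are \emph{marked}, the \emph{weight} $w(\cdot)$ of a set or subgraph is its number of marked vertices.

\begin{cor}\label{cor:BL}
Let a path in a graph $H$ be partitioned into consecutive subpaths $P_1,P_2,P_3$. If $H$ has three disjoint paths from $P_1$ to $P_3$, then $H$ has a cycle of weight at least $w(P_2)/6$.
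\end{cor}

\begin{proof}
Contract $P_1$ and $P_3$ to vertices $a$ and $b$. Subdivide $r$ times the edge preceding each marked vertex of $P_2$, and apply Theorem~\ref{thm:BL} with $r\to\infty$. The resulting cycle extends to a cycle of $H$ through subpaths of $P_1$ and $P_3$.
\end{proof}

The next fact is essentially \cite[Proposition~2.2]{MZ}.

\begin{prop}\label{prop:cut}
If subpaths $I$ of $X-M$ and $I'$ of $Y-M$ are joined by a chord, then some vertex $\pi(I,I')$ lies on every chord between them.
\end{prop}

\begin{proof}
Otherwise Menger's theorem gives two disjoint such chords. Interchange the subpaths of $I$ and $I'$ between their ends, and add both chords to both cycles. This yields two cycles of total length greater than $2L$.
\end{proof}

We fix one choice of $\pi(I,I')$ for each such pair.

\begin{lemma}\label{lem:short}
If $G-X$ contains a path on $\ell<k$ vertices, then $L\ge (k-\ell+1)(\ell+1)$.
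\end{lemma}

\begin{proof}
Let $Z=z_1\cdots z_\ell$ be the path, and put $s=k-\ell+1\ge2$. Number the vertices of $X$. For each $i$, choose a fan of $s$ paths from $z_i$ to $X$ that avoids $Z-z_i$, with the sum of the numbers of its ends as small as possible. Let $T_i$ be its set of ends.

We claim that distinct $t\in T_i$ and $t'\in T_j$ are joined by an $X$-path of length at least $|i-j|+2$. This is clear if $i=j$. Otherwise, delete all vertices of $Z\cup X$ except $z_i,z_j,t,t'$. It suffices to find two disjoint paths from $\{z_i,z_j\}$ to $\{t,t'\}$ in what remains. If there are none, one vertex $u$ meets all such paths, and $u$ is an inner vertex of the two fan paths ending in $t$ and $t'$. Suppose $t$ has the smaller number. In the fan of $z_j$, replace the part from $u$ to $t'$ by the part from $u$ to $t$ of the other fan. The new part meets the rest of the fan only in $u$, because $u$ separates $z_j$ from $t$. This contradicts the choice of the fan and proves the claim.

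For $t\in T=\bigcup_iT_i$, let $a_t$ and $b_t$ be the least and greatest $i$ with $t\in T_i$. If $t'$ is the next element of $T$ along $X$, the arc from $t$ to $t'$ has length at least $b_{t'}-a_t+2$. Summing gives
\[
L\ge\sum_{t\in T}(b_t-a_t+1)+|T|\ge s\ell+s. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cyc}
We have $k-m\le4\mu$, and every cycle in $G-X$ has length at most $4\mu$.
\end{lemma}

\begin{proof}
A cycle in $G-X$ of length $\ell\ge k$ is joined to $X$ by $k$ disjoint paths. Any two of their ends on $X$ are joined by an $X$-path of length at least $\ell/2$. Hence $L\ge k\ell/2$, that is, $\ell\le2\mu$. This proves the lemma if $k\le4\mu$.

Now let $k>4\mu$. By Lemma~\ref{lem:short}, $G-X$ has no path on $\lceil k/2\rceil$ vertices. By the same lemma, all its paths then have at most $2\mu$ vertices, which bounds its cycles as well. If the longest segment of $Y$ has $\ell$ vertices, then $m(\ell+1)\ge L\ge(k-\ell+1)(\ell+1)$, so $k-m<\ell\le2\mu$.
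\end{proof}

\subsection{Clusters}
We first show that many heavy paths in a well-linked graph force a much heavier cycle.

\begin{lemma}\label{lem:many}
For every positive integer $n$ there is $K$ with the following property. Let $D$ be a graph with marked vertices, and let $\theta$ be a positive integer. Suppose that
\begin{itemize}
\item[(1)] any two disjoint vertex sets of weight at least $\theta$ are joined by $K$ disjoint paths;
\item[(2)] $D$ contains $K$ disjoint paths, each of weight at least $60\theta$.
\end{itemize}
Then $D$ has a cycle of weight at least $n\theta$.
\end{lemma}

\begin{proof}
Suppose every cycle has weight less than $n\theta$. By (1) and Corollary~\ref{cor:BL}, every path has weight less than $8n\theta$. By the Erd\H{o}s--P\'osa theorem~\cite{EP}, there is $s=s(n)$ such that in any graph without $n$ disjoint cycles, fewer than $s/4$ vertices meet all cycles. Take $K$ large in terms of $n$ and $s$.

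Let $B_0$ be one of the paths in (2). We enlarge it in $s$ steps, keeping the maximum degree at most three. Each step adds to the current graph $B$ either a cycle disjoint from $B$, or a path meeting $B$ exactly in its two distinct ends. The new vertices will have weight at least $4\theta$ and will meet at most $2n$ of the paths in (2).

To perform a step, call a path from (2) \emph{fresh} if it avoids $B$. Fresh paths exist because $K$ is large. Partition each component of $D-V(B)$ that contains a fresh path into connected \emph{regions}, each containing exactly one fresh path. Let $F$ be the set of vertices of degree three in $B$, so $|F|\le2s$. By (1), some path from a fresh path to $B_0$ avoids $F$. Hence a vertex $x\in V(B)\setminus F$ has a neighbor in some region. We grow a path from $x$, beginning with that edge.

Suppose our path has just entered a new region $R$ at a vertex $y$. Go from $y$ inside $R$ to its fresh path, and follow that path in the heavier direction. This gives a path $P$ in $R$ that starts at $y$ and has weight at least $30\theta$. Split it into $P_1,P_2,P_3$ with $y\in P_1$, $w(P_1)=4\theta$, $w(P_2)\ge24\theta$ and $w(P_3)=\theta$. Take $K$ disjoint paths from $P_3$ to $B_0$, and stop each at its first vertex outside $R$.

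If three of these paths meet $P_1$, Corollary~\ref{cor:BL} gives a cycle in $R$ of weight at least $4\theta$, and we add it to $B$. Otherwise one of them avoids $P_1\cup F\cup\{x\}$. Follow $P$ until it first meets this path, and then follow this path out of $R$. We have crossed $R$ and collected weight at least $4\theta$. If we arrive in $B$, we add the whole path grown from $x$. If we arrive in a region visited before, we close a cycle inside that region and add this cycle. Otherwise we continue in the new region. Since paths have weight less than $8n\theta$, the step ends after visiting at most $2n$ regions.

If $a$ of the $s$ steps add cycles, the cycle space of the final graph $B$ has dimension at least $\max\{a,s-a\}\ge s/2$. Deleting a vertex lowers this dimension by at most two, so $B$ contains $n$ disjoint cycles. Each of them contains the whole of the last added path or cycle of which it uses an edge. Thus each has weight at least $4\theta$.

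Among all families of at most $n$ disjoint cycles of weight at least $4\theta$ each, choose one maximizing $\sum_Q(w(Q)-3\theta)$. The sum is at least $n\theta$, so the family has at least two members. Fix a member $Q$. By (1), there are at least $K/n$ disjoint paths from $Q$ to a single other member $Q'$, with no inner vertex on the family. Partition each of $Q,Q'$ into at most $n$ arcs of weight at most $\theta$. As $K>n^3$, two of the paths join the same two arcs. They merge $Q$ and $Q'$ into one cycle of weight at least $w(Q)+w(Q')-2\theta$. This increases the sum, a contradiction.
\end{proof}

From now on assume $\mu\ge12$, and put $\lambda=\lfloor3\mu/4\rfloor\ge2\mu/3$. Cut every segment into subpaths with exactly $\lambda$ vertices and at most one shorter subpath. We call all these subpaths \emph{tiles}, and those with $\lambda$ vertices \emph{full}. Each of $X,Y$ has at most $m+L/\lambda\le3k$ tiles, and its full tiles contain at least $L-m\lambda\ge L/4$ vertices.

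\begin{define}
An \emph{$N$-cluster of $Y$} is a set $A\subseteq V(G-X)$ that meets at most $N$ tiles of $Y$ and satisfies $|N_{G-X}(A)|\le N$. Its \emph{pieces} are the maximal subpaths of tiles contained in $A$.
\end{define}

\noindent An $N$-cluster has at most $2N$ pieces. It may also contain vertices outside $X\cup Y$. We find clusters by repeated splitting along small separators, in the spirit of Mader~\cite{Mader}.

\begin{lemma}\label{lem:one}
For every $\beta\in(0,1)$ there is $N$ such that, if $\mu\ge N$, then for every $W\subseteq V(Y)\setminus M$ with $|W|\ge\beta L$ some $N$-cluster of $Y$ contains at least $\mu/N$ vertices of $W$.
\end{lemma}

\begin{proof}
Put $\theta=\lfloor\beta\mu/360\rfloor$ and $n=\lceil3000/\beta\rceil$, and take $K$ from Lemma~\ref{lem:many}. For large $\mu$ we have $\theta\ge2K$ and $n\theta>4\mu$. Call a tile \emph{rich} if it contains at least $\beta\mu/6\ge60\theta$ vertices of $W$. The other tiles contain at most $\beta L/2$ vertices of $W$, so at least $\beta k/2$ tiles are rich.

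We maintain a family of subgraphs with union $G-X$, starting with $G-X$ itself. A vertex is \emph{shared} if it lies in more than one member. The \emph{interior} of a member is its set of unshared vertices; all neighbors of the interior in $G-X$ lie in that member. We may replace a member $D$ by $D_1,D_2$ if $D=D_1\cup D_2$, if $|V(D_1)\cap V(D_2)|<K$, and if both new interiors contain at least $\theta/2$ vertices of $W$. When there are $p$ members, at most $Kp$ vertices are shared, and the numbers of shared vertices in the members sum to at most $2Kp$.

Let $\delta=\beta/(4K)$. We claim that a replacement is possible while $p<\delta k$. Indeed, more than $\beta k/4>Kp$ rich tiles then avoid the shared vertices, so $K$ of them lie in the interior of one member $D$. Mark the vertices of $W$ in this interior. If $D$ cannot be replaced, then Menger's theorem and $\theta-K\ge\theta/2$ give condition (1) of Lemma~\ref{lem:many}. That lemma yields a cycle in $G-X$ longer than $4\mu$, contrary to Lemma~\ref{lem:cyc}.

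Thus we reach $p=\lceil\delta k\rceil$. A tile with $j$ shared vertices meets at most $j+1$ interiors. For each member, add its number of shared vertices to the number of tiles meeting its interior. The total is at most $3Kp+3k\le(3K+3/\delta)p$. Hence some interior is the required cluster, provided $N$ is large in terms of $\beta$.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $\beta\in(0,1)$ there is $N$ such that, if $\mu\ge N$, then there are at most $Nk$ pairwise disjoint $N$-clusters of $Y$ covering all but at most $\beta L$ vertices of $Y-M$.
\end{lemma}

\begin{proof}
Let $N_0$ be given by Lemma~\ref{lem:one} for $\beta/2$, and assume $\mu\ge2N_0^2$. We build a family of disjoint sets. While the set $W$ of uncovered vertices of $Y-M$ has size at least $\beta L/2$, take the cluster $A$ given by that lemma. Delete $A\cup N_{G-X}(A)$ from all earlier sets, and add $A$ to the family.

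Each step increases the number of covered vertices by at least $\mu/N_0-N_0\ge\mu/(2N_0)$, so there are at most $2N_0k$ steps. An earlier set $A'$ gains new neighbors only in $A'\cap N_{G-X}(A)$. The sum of the neighborhood sizes therefore grows by at most $2N_0$ per step, and it ends at most $4N_0^2k$. Finally, discard the sets with more than $N$ neighbors in $G-X$. Each meets at most $N_0$ tiles, so together they cover at most $4N_0^3L/N$ vertices of $Y$. This is at most $\beta L/2$ for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We need two lemmas. The first moves one end of a path at a small cost, and the second supplies a gain that outweighs this cost.

Let $B\subseteq V(G)$, and let $P$ be a path from a vertex $r\notin B$ to a vertex $b\in B$. The \emph{pattern} of $P$ on $B$ is the list of maximal subpaths of $P$ inside $B$, ordered and oriented from $r$ to $b$.

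\begin{lemma}\label{lem:rot}
Suppose the pattern consists of $p$ subpaths. Let $U\subseteq B\cap V(P)$, and let $\rho$ be a positive integer. There is a set $E\subseteq B\setminus\{b\}$, depending only on $G[B]$, $U$, $\rho$ and the pattern, with
\[
|E|\le6p+\frac{2|U|(1+\ln\rho)}{\rho},
\]
such that the following holds. For every $x$ in the component of $G[B]-E$ containing $b$, there is a path from $r$ to $x$ that differs from $P$ only in vertices and edges of $G[B]$ and misses at most $\rho$ vertices of $U$.
\end{lemma}

\begin{proof}
For a path starting at $r$, call its other end $x\in B$ the \emph{tip}. Starting from $P$, we allow three moves.
\begin{itemize}
\item \emph{Extension:} add an edge $xy$, where $y\in B$ is not on the path.
\item \emph{Retraction:} delete $x$, provided its predecessor lies in $B$.
\item \emph{Rotation:} if $x$ is adjacent to a vertex $y\in B$ of the path whose successor $y^+\ne x$ lies in $B$, replace the edge $yy^+$ by $yx$. The new tip is $y^+$.
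\end{itemize}
Retracting a vertex of $U$ costs $1$, and all other moves are free. For $0\le\theta<\rho$, let $R_\theta$ be the set of tips reachable at cost at most $\theta$. It depends only on the data in the statement. We shall take $E=N_{G[B]}(R_\theta)$ for a suitable $\theta$, so it remains to bound the size of this set. Note that a move deletes an edge only if one of its ends is the tip just before or just after the move.

Let $y\in N_{G[B]}(R_\theta)$, and take a path of cost at most $\theta$ whose tip is adjacent to $y$. Then $y$ is on this path, since no extension can reach it, and $y$ is on $P$, since it has never been the tip. Suppose $y$ is not an end of a subpath in the pattern, and neither of its neighbors on $P$ lies in $R_\theta$. Then both edges of $P$ at $y$ are still present, and a rotation at $y$ makes one of these neighbors the tip, a contradiction.

Call the maximal subpaths of $P$ inside $R_\theta$ \emph{intervals}. An interval is \emph{inner} if it contains no end of a subpath in the pattern. At most $2p$ intervals are not inner. If $n_\theta$ are inner, the previous paragraph gives
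\[
|N_{G[B]}(R_\theta)|\le6p+2n_\theta.
\]

For an inner interval $I$ of $R_\theta$, let $\tau$ be the least cost of bringing the tip into $I$, and call $\theta-\tau$ the \emph{age} of $I$. We claim that an inner interval of age $a$ contains at least $a+1$ vertices of $U$. Let $I^+$ be $I$ together with its two neighbors on $P$, both of which lie in $B\setminus R_\theta$. Take a sequence of moves of cost $\tau$, stopped when the tip first enters $I$. Before the last move, no vertex of $I^+$ has been the tip, so $I^+$ is still a subpath. The last move must therefore be a rotation, and it deletes one edge of $I^+$. We can now retract along $I$ until an end of $I^+$ is the tip. That end is not in $R_\theta$, so $\tau+|V(I)\cap U|>\theta$, as claimed.

Inner intervals of equal age are disjoint, even for different values of $\theta$. Indeed, if an interval of $R_\theta$ meets an interval of $R_{\theta'}$ with $\theta<\theta'$, then it is contained in the latter, which has greater age. Thus age $a$ occurs at most $|U|/(a+1)$ times in total, and
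\[
\sum_{\theta=0}^{\rho-1}n_\theta\le\sum_{a=0}^{\rho-1}\frac{|U|}{a+1}\le|U|(1+\ln\rho).
\]
Choosing $\theta$ with $n_\theta$ minimum completes the proof.
\end{proof}

\begin{lemma}\label{lem:gain}
There are absolute constants $\gamma>0$ and $N_1$ such that, if $k$ and $\mu$ are sufficiently large, the following exist: an $N_1$-cluster $A$ of $Y$; a subpath $Z$ of a piece of $A$, with ends $v,v'$ and length $g\ge\gamma\mu$; a set $T\subseteq V(X)$ with $|T|\ge\gamma k$; and paths $F_t,F'_t$ for $t\in T$, with these properties.
\begin{itemize}
\item[(1)] $F_t$ goes from $v$ to $t$. The path $F'_t$ starts at $v'$ and meets $F_t$ exactly in its last vertex. All vertices of $F_t\cup F'_t$ other than $t$ lie in $A$.
\item[(2)] The paths $F_t$ pairwise meet only in $v$, and the paths $F'_t$ pairwise meet only in $v'$.
\item[(3)] For any five vertices of $T$, the union of $Z$ and their ten paths contains an $X$-path that joins two of the five and uses at least $g/30$ edges of $Z$.
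\end{itemize}
\end{lemma}

\begin{proof}
For each $v\in V(Y)\setminus M$, fix a fan of $k$ paths from $v$ to $X$. We assign to each path one of its vertices, called its \emph{port}. If the path ends in $M$, the port is its end. Otherwise the path finishes with a chord from a tile $I'$ of $Y$ to a tile $I$ of $X$, and the port is $\pi(I,I')$. The path is \emph{private} if its port is $v$. The other paths of the fan have distinct ports.

Fix a full tile $I'$ of $Y$. Private paths from different vertices of $I'$ end in different tiles of $X$, so all private paths from $I'$ have distinct ends. Any two of these ends are joined by an $X$-path, so no two are consecutive on $X$. Hence there are at most $L/2\le3k\lambda/4$ such paths. It follows that at least $\lambda/7$ vertices of $I'$ have at least $k/8$ paths that are not private. Call these vertices \emph{open}. In all, there are at least $L/28$ open vertices.

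Apply Lemma~\ref{lem:cover} with $\beta=1/60$, obtaining $N_1$. The clusters cover at least $L/60$ open vertices and have at most $2N_1^2k$ pieces. So some piece of some cluster $A$ contains at least $\mu/(120N_1^2)$ open vertices. Choose $r=80N_1$ of them at pairwise distance $\Omega(\mu)$ along the piece.

From each of these $r$ fans, discard the private paths and the paths meeting $N_{G-X}(A)$. At least $k/8-N_1\ge k/10$ paths remain, and they lie in $A$ except for their ends on $X$. Their ports belong to $M$ or have the form $\pi(I,I')$ with $I'$ meeting $A$, which allows at most $4N_1k$ vertices. By inclusion--exclusion, two of the chosen vertices $v,v'$ have at least $4N_1k/\binom r2=\Omega(k)$ ports in common. Discard the at most two common ports for which the path from $v$ contains $v'$ or the path from $v'$ contains $v$. For each remaining port, let $F_t$ be the path from $v$, where $t$ is its end. Let $F'_t$ be the path from $v'$, stopped at its first vertex on $F_t$. Let $Z$ be the subpath of the piece between $v$ and $v'$. This gives (1) and (2).

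For (3), let $H$ be the union of $Z$ and the ten paths. The vertices $v,v'$ are not adjacent in $H$. Any two other vertices meet at most two paths $F_t$ and at most two paths $F'_t$, so they do not separate $v$ from $v'$. By Menger's theorem and Theorem~\ref{thm:BL}, $H$ has a cycle $Q$ through $v$ and $v'$ with at least $g/6$ edges of $Z$. The only vertices of $X$ in $H$ are the five given ones.

If at least two of the five lie on $Q$, they cut it into at most five paths, and one of these works. If exactly one lies on $Q$, join another to $Q$ along its path $F_t$, and use the better of the two resulting arcs of $Q$. If none lies on $Q$, then $H$ has two disjoint paths from $Q$ to the five vertices. Indeed, a single separating vertex would lie on all five paths $F_t$ and so be $v$, whereas $F'_t\cup F_t$ contains a path from $v'$ to $t$ avoiding $v$. Again one of the two arcs of $Q$ completes the required $X$-path.
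\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We have $k-m\le\min\{k,4\mu\}$ by Lemma~\ref{lem:cyc}, and $\mu\ge2$. So we may assume that $k$ and $\mu$ exceed any given absolute constant. Suppose that $k-m>C\ln\mu$, and take $A,Z,g,T$ and the paths $F_t,F'_t$ from Lemma~\ref{lem:gain}. We shall construct a cycle longer than $X$.

The proof uses an absolute constant $q$, fixed at the end of Step~3. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ below are absolute and do not depend on $q$. The lower bound on $\mu$ and the constant $C$ are chosen after $q$.

\medskip\noindent\textbf{Step 1: a cluster of $X$ just after most vertices of $T$.}
Orient $X$ and put $\rho=\lfloor g/200\rfloor\ge\gamma\mu/400$. The \emph{window} of $t\in T$ is the arc of length $\rho$ starting at $t$. By Lemma~\ref{lem:gain}(3), no arc of length $\rho$ contains five vertices of $T$. Hence each vertex lies in at most four windows, and each tile meets $O(1)$ windows.

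Apply Lemma~\ref{lem:cover} to $X$ with $\beta=\gamma^2/12800$, obtaining disjoint $N_2$-clusters of $X$; these are subsets of $V(G-Y)$. Call $x\in V(X)$ \emph{bad} if the $q$ consecutive vertices starting at $x$ do not lie in one piece of these clusters. For large $\mu$, the number of bad vertices is at most $m+\beta L+2qN_2^2k\le2\beta L$. So at most $16\beta L/\rho\le|T|/2$ windows contain $\rho/2$ bad vertices. We obtain $T_1\subseteq T$ with $|T_1|\ge|T|/2$ such that the window of each $t\in T_1$ contains a path $J_t$ on $q$ vertices that avoids $t$ and lies in one piece of a cluster $B_t$. Each cluster equals $B_t$ for $O(1)$ values of $t$.

\medskip\noindent\textbf{Step 2: making the clusters independent.}
For $t\in T_1$, let $S_t$ consist of $N_{G-Y}(B_t)$ and all vertices $\pi(I,I')$, where $I$ is a tile of $X$ meeting $B_t$ and $I'$ is a tile of $Y$ meeting $A$. Thus $|S_t|\le s:=N_2+N_1N_2$. Let $B_t^\circ$ be the union of the vertex sets of those components of $G[B_t]-S_t$ that meet $X$. Then
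\begin{equation}\label{eq:nbr}
N_G(B_t^\circ)\subseteq S_t\cup\big(V(Y)\setminus A\big).
\end{equation}
For neighbors outside $Y$ this is immediate. A neighbor $y\in V(Y)\cap A$ starts a chord whose other vertices lie in $B_t^\circ$. This chord contains one of the vertices $\pi(I,I')\in S_t$, which can only be $y$.

For distinct $t,u\in T_1$, say that $t$ \emph{conflicts} with $u$ if the window of $u$ meets $B_t$ or the window of $t$, or if $F_u\cup F'_u$ meets $B_t^\circ$. Each $t$ has $O(1)$ conflicts involving windows. If $F_u$ meets $B_t^\circ$, then by \eqref{eq:nbr} either $F_u-v$ meets $S_t$, or the second vertex of $F_u$ lies in $B_t$. The first happens for at most $s$ values of $u$ given $t$, and the second for $O(1)$ values of $t$ given $u$. The same holds for $F'_u$. So there are $O(|T_1|)$ conflicts, and Tur\'an's theorem gives a conflict-free set $T_2\subseteq T_1$ of size $\Omega(k)$. The clusters $B_t$ with $t\in T_2$ are distinct, and hence disjoint.

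\medskip\noindent\textbf{Step 3: tiles of $Y$ that can be reached cheaply.}
Fix $t\in T_2$ and $b\in V(J_t)\setminus S_t$, so that $b\in B_t^\circ$. Put $H_t=X\cup F_t\cup F'_t$. A path is \emph{admissible} for $(t,b)$ if one end is $b$, the other end is outside $B_t^\circ$, and all its edges meeting $B_t^\circ$ belong to $H_t$. Its \emph{trace} consists of its vertices in $B_t^\circ$ and its edges between them.

The graph $H_t$ has maximum degree at most four. In $B_t^\circ$, only $t$ and the last vertex of $F'_t$ can have degree other than two in $H_t$. Moreover, only $O(1)$ edges of $H_t$ leave $B_t^\circ$. For edges of $X$, this holds because $B_t$ has at most $2N_2$ pieces and $|S_t|\le s$; for the other edges it follows from \eqref{eq:nbr}. A trace is determined by which of these leaving edges are used, and which edges are used at $b$ and at the two special vertices. So there are $O(1)$ traces, each with $O(1)$ components. Ordering and orienting their components in all ways gives $O(1)$ patterns ending at $b$.

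Apply Lemma~\ref{lem:rot} to each of these patterns that belongs to some path, with $B=B_t^\circ$ and with $U$ the set of vertices of $X$ in the trace. Let $E_b$ be the union of the resulting sets. Since $|U|\le N_2\lambda=O(\rho)$, we have $|E_b|=O(\ln\mu)$.

Take a fan of $k$ paths from $b$ to $Y$, and keep those that end outside $M$ and avoid $S_t\cup E_b$. For large $C$, we keep at least
\[
k-m-s-|E_b|>qN_2
\]
paths. By \eqref{eq:nbr}, each lies in $B_t^\circ\setminus E_b$ except for its last vertex. We say that $t$ \emph{sees}, from $b$, the tile of $Y$ containing this last vertex.

We claim that $t$ sees at least $q-s$ tiles as $b$ varies. We may assume that it sees fewer than $q$ from each $b$. Then for each $b$, some tile $I'$ receives more than $N_2$ kept paths. Two of them finish with chords from the same tile $I$ of $X$, so both contain $\pi(I,I')$. Hence $\pi(I,I')=b$, and $I$ is the tile containing $J_t$. Different vertices $b$ thus give different tiles $I'$, and the claim follows.

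Choose $q$ so that $(q-s-N_1)|T_2|>12k$. As $Y$ has at most $3k$ tiles and at most $N_1$ meet $A$, some tile $I^*$ disjoint from $A$ is seen by five vertices of $T_2$.

\medskip\noindent\textbf{Step 4: a longer cycle.}
Lemma~\ref{lem:gain}(3) gives an $X$-path $Q$ joining two of these five vertices, say $t$ and $u$. Suppose that they see $I^*$ from $b$ and $b'$, respectively. Their windows are disjoint, so $t,b,u,b'$ occur in this cyclic order. Let $P$ go from $b$ forward along $X$ to $u$, then along $Q$ to $t$, and then backward along $X$ to $b'$. This path misses at most $2\rho$ vertices of $X$ and contains at least $g/30$ vertices of $Z$. Since $T_2$ is conflict-free and $Z\subseteq Y$, the path $P$ is admissible for both $(t,b)$ and $(u,b')$.

By Lemma~\ref{lem:rot}, we can change $P$ inside $B_t^\circ$ so that the end $b$ is replaced by a neighbor of $I^*$ in $B_t^\circ$. This loses at most $\rho$ vertices of $X$. The trace on $B_u^\circ$ is unchanged, so the new pattern on $B_u^\circ$ is one of those used to define $E_{b'}$. We can therefore also replace the end $b'$ by a neighbor of $I^*$, losing at most $\rho$ further vertices of $X$. No vertex of $Z$ is lost.

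The resulting path lies in $V(X)\cup A\cup B_t\cup B_u$, so it avoids $I^*$. Joining its ends through $I^*$ gives a cycle with at least $L-4\rho+g/30>L$ vertices. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}
We use the following form of the exchanges in \cite[Lemmas~3.2 and~3.4]{MZ}. Keep an orientation of $X$ fixed.

\begin{lemma}\label{lem:exchange}
Let $I_1,I_2,I_3,I_4$ be segments of $X$ in this cyclic order. Let $P,P',R,R'$ be disjoint subpaths of $Y-M$ in this cyclic order. There do not exist eight disjoint chords, joining each of $P,R$ to each of $I_1,I_2$ and each of $P',R'$ to each of $I_3,I_4$, such that in every $I_j$ the chord from $P$ or $P'$ ends before the chord from $R$ or $R'$.
\end{lemma}

\begin{proof}
Suppose they exist, and consider the first four chords. Their ends bound one subpath in each of $I_1,I_2,P,R$. Transfer these four subpaths to the opposite cycle, and add the four chords to both cycles. On $X$, the two earlier ends become joined, as do the two later ends, so $X$ becomes a single cycle. The cycle $Y$ becomes either one cycle, or two cycles containing $P'$ and $R'$ respectively.

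In the latter case, do the same with the other four chords. The segments $I_3,I_4$ lie on one retained arc of $X$, so $X$ again becomes a single cycle, while the two cycles arising from $Y$ merge into one. In either case we obtain two cycles of total length greater than $2L$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:half}]
Suppose that $m<(1/2-\varepsilon)k$ and that $k$ is large. Theorem~\ref{thm:main} gives $\mu\ge k^2$. Apply Lemma~\ref{lem:cover} with $\beta=1/4$, obtaining disjoint $N$-clusters of $Y$ that cover at least $L/2$ vertices of $Y$. Those with fewer than $k$ vertices of $Y$ cover at most $Nk^2\le L/4$. Each cluster covers at most $N\lambda$ vertices of $Y$, so at least $k/(4N)$ clusters contain $k$ or more of them.

Let $A$ be such a cluster, and take $k$ disjoint paths from $A\cap V(Y)$ to $X$. At least $k-N-m$ of them avoid $N_{G-X}(A)$ and end outside $M$. These finish with disjoint chords that lie in $A$ except for their ends on $X$. By Proposition~\ref{prop:cut}, a segment of $X$ receives at most one chord from each piece of $A$, and so at most $2N$ in all. Hence at least $(k-N-2m)/(2N)\ge\varepsilon k/(2N)$ segments receive two or more. By the pigeonhole principle, there are pieces $P_A,R_A$ of $A$ and at least $\varepsilon k/(8N^3)$ segments in which a chord from $P_A$ ends before a chord from $R_A$.

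There are at most $k$ segments. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, five of the clusters have $4\cdot5!$ such segments in common. We can therefore choose four of these segments and label the clusters $A_1,\dots,A_5$ so that, in each of the four, the chords from $P_{A_1},\dots,P_{A_5}$ end in this order, with ties allowed. Then, for $i\le2<j$, the chord from $P_{A_i}$ ends strictly before the chord from $R_{A_j}$.

Two of $R_{A_3},R_{A_4},R_{A_5}$ lie in the same arc of $Y$ between $P_{A_1}$ and $P_{A_2}$. This gives pieces $P,P',R,R'$ in the cyclic order of Lemma~\ref{lem:exchange}. The eight chords required there are disjoint, because the clusters are disjoint and the ends on $X$ are distinct. This contradicts the lemma.
\end{proof}

\section{Concluding remarks}
Conjecture~\ref{conj} itself remains open. So does the bound $(1-o(1))k$ for graphs whose circumference is exponential in $k$. Our arguments use the connectivity of the whole graph, and they do not improve the bounds of~\cite{MZ,Chen} on the size of a set separating two given longest cycles. We have made no attempt to optimize the constants.

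The logarithm in Theorem~\ref{thm:main} enters only through the harmonic sum in Lemma~\ref{lem:rot}. A version of that lemma with $|E|$ bounded in terms of $p$ and $|U|/\rho$ alone would give $k-O(1)$ common vertices in every $k$-connected graph.

This question is closely tied to the comparison of longest paths and longest cycles studied by Bondy and Locke~\cite{BL}. Let $P$ be a path on $\ell$ vertices in a $k$-connected graph $G$, and let $r$ be one of its ends. Apply Lemma~\ref{lem:rot} with $B=V(G)\setminus\{r\}$, $U=V(P)\setminus\{r\}$ and $\rho$ a suitable constant multiple of $\ell\ln\ell/k$. For large $k$ this gives $|E|<k$, so the other end can be moved to a neighbor of $r$. Hence $c(G)\ge(1-O(\ln\ell/k))\ell$. The version of the lemma suggested above would show that the ratio of circumference to longest path length tends to $1$ as $k\to\infty$, uniformly over all $k$-connected graphs.

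\begin{thebibliography}{99}
\bibitem{Babai} L. Babai. Long cycles in vertex-transitive graphs. \emph{J. Graph Theory} 3 (1979), 301--304.
\bibitem{BL} J. A. Bondy and S. C. Locke. Relative lengths of paths and cycles in 3-connected graphs. \emph{Discrete Math.} 33 (1981), 111--122.
\bibitem{Chen} D. M. Chen. An improved bound for Smith's longest cycles conjecture via a forbidden subdivision. arXiv:2608.30353, 2026.
\bibitem{CFG} G. Chen, R. J. Faudree and R. J. Gould. Intersections of longest cycles in $k$-connected graphs. \emph{J. Combin. Theory Ser. B} 72 (1998), 143--149.
\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Math.} 2 (1972), 111--113.
\bibitem{Dirac} G. A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} 2 (1952), 69--81.
\bibitem{EP} P. Erd\H{o}s and L. P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17 (1965), 347--352.
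\bibitem{GLSTY} C. Groenland, S. Longbrake, R. Steiner, J. Turcotte and L. Yepremyan. Longest cycles in vertex-transitive and highly connected graphs. \emph{Bull. Lond. Math. Soc.} 57 (2025), 2975--2990.
\bibitem{Gro} M. Gr\"otschel. On intersections of longest cycles. In \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 171--189.
\bibitem{Gut} J. Guti\'errez. An improved bound for the intersection of two longest cycles in $k$-connected graphs. arXiv:2611.07145, 2026.
\bibitem{GV} J. Guti\'errez and C. Valqui. On two conjectures about the intersection of longest paths and cycles. \emph{Discrete Math.} 347 (2024), 114148.
\bibitem{Hip} T. Hippchen. \emph{Intersections of Longest Paths and Cycles}. Master's thesis, Georgia State University, 2008.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{MNZ} J. Ma, B. Ning and Z. Zhao. Longest cycles intersect linearly in highly connected graphs. arXiv:2609.20724, 2026.
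\bibitem{MZ} J. Ma and Z. Zhao. Intersections of longest cycles in vertex-transitive and highly connected graphs. arXiv:2508.17438, 2025.
\bibitem{Mader} W. Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
\bibitem{Posa} L. P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.
\bibitem{ST} I. A. Stewart and B. Thompson. On the intersections of longest cycles in a graph. \emph{Experiment. Math.} 4 (1995), 41--48.
\end{thebibliography}

\end{document}
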